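\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\TCTL}{\ensuremath{\mathsf{TCTL}}}
\newcommand{\CCTLa}{\ensuremath{\mathsf{CCTL}_{1}}}
\newcommand{\CCTLpma}{\ensuremath{\mathsf{CCTL}_{\pm1}}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\All}{\mathsf{A}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}

\title{Model checking Counting \CTL\ by solving a recurrence}
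\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Counting \CTL\ lets a temporal modality compare a signed sum of
  occurrence counts with a constant written in binary. Laroussinie,
  Meyer and Petonnet proved that its model-checking problem is
  \PT-complete when the coefficients are $\pm1$. We give a short,
  self-contained proof of this theorem. As the constant varies, the
  truth values of an Until formula obey a Boolean recurrence of order
  two, whose least and greatest solutions are geometric sequences with
  an easily computed ratio. One argument thus covers both path
  quantifiers, all comparison operators and constants of either sign.
\end{abstract}

\noindent\textbf{Keywords:} branching time, counting, model checking,
fixed points, complexity.

\section{Introduction}

A model checker decides whether a finite transition system meets a
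specification, usually written in a temporal logic. The branching-time
logic \CTL~\cite{CE81} owes much of its popularity to the fact that
this takes polynomial time, and it is natural to ask how far the logic
can be enriched at no greater cost.

Laroussinie, Meyer and Petonnet~\cite{LMP13} studied this question for
modalities that count. In their logic \CCTLpma, an Until modality
carries a constraint $\sum_i \pm\sharp\varphi_i \sim k$, where
$\sharp\varphi_i$ is the number of states seen so far that satisfy
$\varphi_i$. For instance,
\[
  \All \top \U_{[\sharp\mathtt{send}-\sharp\mathtt{receive}=1000]}
  \mathtt{warning}
\]
says that every run issues a warning at some moment when exactly $1000$
messages are pending. The logic is strictly more expressive than \CTL,
the sum can grow without bound in both directions, and $k$ is written
in binary. Their main algorithmic result is that model checking is
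nevertheless \PT-complete \cite[Theorem~4.4]{LMP13}.

The original proof first treats the logic \TCTL\ over structures with
weights in $\{-1,0,1\}$, in six cases that depend on the quantifier,
the comparison and the constant. The existential cases use shortest
paths with negative cycles and exact-weight reachability relations. The
universal cases use several more relations, auxiliary structures with
up to four copies of the state set, and two lemmas that classify the
ways in which a run can violate the formula. A further reduction, which
replaces states by chains, then leads to \CCTLpma.

We propose a proof that needs none of these constructions. We write
down the usual fixed-point equations of Until, with one unknown for
each state and each value of the sum. Grouped into blocks
$X_0,X_1,\dots$ of polynomial size, the unknowns satisfy a recurrence
\[
  X_h=F(X_{h-1},X_h,X_{h+1}).
\]
As for a linear recurrence, we look for a geometric solution
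$X_h=g^h(y)$, which leads to the characteristic equation
$g(z)=F(z,g(z),g(g(z)))$. Iterating this equation from \emph{false}
gives the least solution of the recurrence and settles the existential
modality. Iterating it from \emph{true} gives the greatest solution and
settles the negation of the universal one. In both cases the iteration
is short, because it only produces disjunctions. We obtain the whole
theorem in this way, along with the result on \TCTL\
\cite[Proposition~4.1]{LMP13}. The only external result we use is the
\PT-hardness of \CTL\ model checking, for the lower bound.

The ingredients of the proof have a long history.
From~\cite{LMP13}, which extends a result of~\cite{LST03} for weights
in $\{0,1\}$, we keep the reading of a constraint as a weight on
states, and the use of repeated squaring for the binary constant.
In queueing theory, grouping levels into blocks and solving a quadratic
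matrix equation is the matrix-geometric method of Neuts~\cite{Neu81};
its connection with one-counter automata is described in~\cite{EWY10}.
In~\cite{BS92,BS95}, Burkart and Steffen evaluate least and greatest
fixed points over context-free and pushdown processes by iterating
\emph{property transformers}, at an exponential cost. Our map $g$ is
such a transformer. We store it by its values on the empty set and on
singletons, as is done for distributive functions in~\cite{RHS95}.
In~\cite{BEM97,EHRS00}, reachability in pushdown systems is decided by
saturation (see~\cite{CH14} for its origins), and our iteration from
\emph{false} is essentially that procedure. These works handle infinite
runs in polynomial time by an additional search for repeating
configurations, which the iteration from \emph{true} lets us omit.
In~\cite{GL10}, \CTL\ is checked over one-counter processes with a
binary initial counter, in time exponential in the number of states,
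and the problem is shown to be $\mathsf{PSPACE}$-hard for a fixed
formula. The theorem is therefore not an instance of a general
tractability result for that model. Our contribution is to observe that
all its cases reduce to a single disjunctive recurrence, which one
induction solves.

Section~\ref{sec:def} recalls the models and the logics.
Section~\ref{sec:rec} solves the recurrence, and Section~\ref{sec:mc}
derives the complexity of model checking.

\section{Definitions}
\label{sec:def}

\subsection{Models}

We follow the terminology of~\cite{LMP13}, and fix a set $\AP$ of
atomic propositions.

\begin{defi}
  A \emph{Kripke structure} $\calS=\langle Q,R,\ell\rangle$ consists of
  a finite set $Q$ of states, a set $R\subseteq Q\times Q$ of
  transitions and a labelling $\ell:Q\to2^{\AP}$. In a \emph{durational
  Kripke structure} (DKS), $R$ is instead a finite subset of
  $Q\times\Z\times Q$, and $w$ is called the \emph{weight} of the
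  transition $(q,w,q')$. In both models, at least one transition leaves
  each state.
\end{defi}

A \emph{run} is an infinite sequence of consecutive transitions. We
write $q_0,q_1,\dots$ for its states and, in a DKS, $w_t$ for the
weight of its transition from $q_t$ to $q_{t+1}$.

\subsection{Counting \texorpdfstring{\CTL}{CTL}}

\begin{defi}
  The formulas and constraints of \CCTLpma\ are generated by
  \[
    \varphi,\psi ::= P \mid \varphi\land\psi \mid \lnot\varphi
    \mid \Ex\varphi\U_{[C]}\psi \mid \All\varphi\U_{[C]}\psi,
    \qquad
    C ::= \sum_{i=1}^m\alpha_i\cdot\sharp\varphi_i\sim k,
  \]
  where $P\in\AP$, $m\ge1$, the $\varphi_i$ are formulas,
  $\alpha_i\in\{-1,1\}$, $k\in\Z$ and ${\sim}\in\{<,\le,=,\ge,>\}$. The
  fragment in which all $\alpha_i$ equal $1$ and $k\ge0$ is called
  \CCTLa.
\end{defi}

Propositions and Boolean connectives have their usual meaning, and
$\top$ denotes a tautology. The quantifiers $\mathsf E$ and $\mathsf A$
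mean ``for some run'' and ``for all runs'' starting in the current
state.

\begin{defi}
  A run of a Kripke structure satisfies $\varphi\U_{[C]}\psi$ if there
  is $j\ge0$ such that $q_j\models\psi$, $q_t\models\varphi$ for all
  $t<j$, and
  \begin{equation}\label{eq:count}
    \sum_{i=1}^m\alpha_i\cdot
    \bigl|\{t \mid 0\le t<j,\ q_t\models\varphi_i\}\bigr|\sim k.
  \end{equation}
  The logic \TCTL\ is interpreted over DKS. It is defined in the same
  way, with modalities $\U_{\sim k}$ in place of $\U_{[C]}$ and the
  condition $w_0+\dots+w_{j-1}\sim k$ in place of~\eqref{eq:count}.
\end{defi}

\emph{Model checking} is the problem of deciding, given $\calS$, a
state $q$ and a formula $\Phi$, whether $q\models\Phi$. Constants are
written in binary, and the formulas inside a constraint count as
sub-formulas.

\begin{rem}\label{rem:hard}
  Model checking \CTL\ over Kripke structures is
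  \PT-hard~\cite{Sch03}. The \CTL\ modalities $\varphi\U\psi$ and
  $\mathsf X\,\psi$ can be written $\varphi\U_{[\sharp\top\ge0]}\psi$
  and $\top\U_{[\sharp\top=1]}\psi$. If all transitions are given
  weight $1$, they can also be written $\varphi\U_{\ge0}\psi$ and
  $\top\U_{=1}\psi$. Hence all the model-checking problems below are
  \PT-hard, and only the upper bounds need a proof.
\end{rem}

\section{Boolean recurrences}
\label{sec:rec}

We order Boolean vectors coordinatewise and maps pointwise.

\begin{defi}
  A map $f:\Bool^p\to\Bool^n$ is \emph{disjunctive} if each coordinate
  of $f(z)$ is a disjunction of constants and coordinates of $z$. Its
  \emph{table} is the list of its values at the zero vector $\mathbf0$
  and at the unit vectors $e_1,\dots,e_p$.
\end{defi}

Disjunctive maps are monotone and closed under substitution. The table
has $n(p+1)$ bits and lets us evaluate $f$ in time $O(np)$, since
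$f(z)=f(\mathbf0)\lor\bigvee_{j:z_j=1}f(e_j)$.

\begin{prop}\label{prop:rec}
  Let $F_0:\Bool^{2n}\to\Bool^n$ and $F:\Bool^{3n}\to\Bool^n$ be
  disjunctive maps, given by their tables. Among sequences
  $(X_h)_{h\ge0}$ of vectors in $\Bool^n$, the system
  \begin{equation}\label{eq:rec}
    X_0=F_0(X_0,X_1),\qquad X_h=F(X_{h-1},X_h,X_{h+1})\quad(h\ge1)
  \end{equation}
  has a least and a greatest solution. Given $h$ in binary, the term
  $X_h$ of either one can be computed in time $O(n^5+n^3\log(h+2))$.
\end{prop}

\begin{proof}
  Define maps $g_i:\Bool^n\to\Bool^n$ and vectors $y_i\in\Bool^n$ by
  $g_0(z)=y_0=\mathbf0$ and
  \[
    g_{i+1}(z)=F\bigl(z,\,g_i(z),\,g_i(g_i(z))\bigr),\qquad
    y_{i+1}=F_0\bigl(y_i,\,g_i(y_i)\bigr).
  \]
  Every $g_i$ is disjunctive. Since $(g_0,y_0)\le(g_1,y_1)$ and all the
  maps involved are monotone, the sequence $(g_i,y_i)$ is
  non-decreasing, by induction on $i$. The table of $g_i$ and the
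  vector $y_i$ have $n(n+2)$ bits in all, and each bit changes at most
  once. After at most $n(n+2)$ steps we thus reach a pair $(g,y)$ with
  \begin{equation}\label{eq:char}
    g(z)=F\bigl(z,\,g(z),\,g(g(z))\bigr)\ \text{ for all } z,\qquad
    y=F_0\bigl(y,\,g(y)\bigr).
  \end{equation}
  Taking $z=g^{h-1}(y)$ shows that the sequence of iterates
  $(g^h(y))_{h\ge0}$ solves~\eqref{eq:rec}.

  Now let $(X_h)$ be any solution. We claim that, for every $i$,
  \[
    y_i\le X_0\qquad\text{and}\qquad
    g_i(X_h)\le X_{h+1}\ \text{ for all }h\ge0.
  \]
  This is clear for $i=0$. If it holds for $i$, then
  $g_i(y_i)\le g_i(X_0)\le X_1$ and
  $g_i(g_i(X_h))\le g_i(X_{h+1})\le X_{h+2}$, whence
  \[
    y_{i+1}\le F_0(X_0,X_1)=X_0,\qquad
    g_{i+1}(X_h)\le F(X_h,X_{h+1},X_{h+2})=X_{h+1}.
  \]
  The claim applies in particular to $(g,y)$, and gives $g^h(y)\le X_h$
  by induction on $h$. So $(g^h(y))_{h\ge0}$ is the least solution.

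  For the greatest solution, start from the all-ones vector,
  $g_0(z)=y_0=\mathbf1$. This $g_0$ is also disjunctive, and the same
  proof applies with the order on vectors reversed.

  Finally, computing $y_{i+1}$ and the table of $g_{i+1}$ takes $O(n)$
  evaluations, hence time $O(n^3)$, so $(g,y)$ is found in time
  $O(n^5)$. Composing two tables also takes time $O(n^3)$, and repeated
  squaring yields $g^h$ after $O(\log(h+2))$ compositions.
\end{proof}

\section{Model checking}
\label{sec:mc}

We begin with \TCTL. Allowing any small weights, rather than only $-1$,
$0$ and $1$, will make the passage to \CCTLpma\ immediate.

\begin{prop}\label{prop:tctl}
  Let $d\ge1$ be an integer. Model checking a \TCTL\ formula $\Phi$
  over a DKS $\calS$ with weights in $[-d,d]$ takes time polynomial in
  $d$, $|\calS|$ and $|\Phi|$. In particular, the problem is
  \PT-complete for weights in $\{-1,0,1\}$.
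\end{prop}

\begin{proof}
  We compute the states satisfying each sub-formula, innermost first.
  Propositions and Boolean connectives are immediate. So let $\Phi$ be
  $\Ex\varphi\U_{\sim k}\psi$ or $\All\varphi\U_{\sim k}\psi$, where
  the states satisfying $\varphi$ and $\psi$ are known.

  \medskip\noindent\emph{The equations.}
  Consider the graph on $Q\times\Z$ with an edge $(q,x)\to(q',x+w)$ for
  each $(q,w,q')\in R$ and $x\in\Z$. Say that $\varphi$ holds at
  $(q,x)$ if $q\models\varphi$, and that $\gamma$ holds there if
  $q\models\psi$ and $x\sim0$. The runs from $q$ correspond to the
  infinite paths from $(q,-k)$, along which the second coordinate is
  the accumulated weight minus $k$. Thus $q\models\Phi$ if and only if
  the ordinary \CTL\ formula $\Ex\varphi\U\gamma$, respectively
  $\All\varphi\U\gamma$, holds at $(q,-k)$. Recall that
  \[
    \lnot\,\All\varphi\U\gamma\ \equiv\
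    \Ex(\lnot\gamma)\W(\lnot\varphi\land\lnot\gamma),
  \]
  where $b\W a$ holds on a path if $b\U a$ does or if $b$ holds
  forever. It therefore suffices to evaluate $\Ex b\U a$ and
  $\Ex b\W a$ at the vertices $(q,-k)$, for known predicates $a(q,x)$
  and $b(q,x)$ that depend only on $q$ and on whether $x$ is negative,
  zero or positive.

  As in a finite graph~\cite{CE81}, these two formulas are the least
  and the greatest solution $X:Q\times\Z\to\Bool$ of
  \begin{equation}\label{eq:until}
    X(q,x)=a(q,x)\lor
    \Bigl(b(q,x)\land\bigvee_{(q,w,q')\in R}X(q',x+w)\Bigr).
  \end{equation}
  Indeed, splitting off the first step of a path shows that both are
  solutions. Let $X$ be any solution. If a path satisfies $b\U a$, then
  $X$ holds at its first $a$-vertex and, going backwards, at all
  earlier ones; so $\Ex b\U a$ implies $X$. Wherever $X$ holds, either
  $a$ holds, or $b$ holds and $X$ holds at a successor. Following such
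  successors until $a$ is met, or forever, shows that $X$ implies
  $\Ex b\W a$.

  \medskip\noindent\emph{The blocks.}
  Partition $\Z$ into the sets
  \[
    B_h=\{x\in\Z\mid dh\le x<d(h+1)\ \text{ or }\ -d(h+1)\le x<-dh\}
    \qquad(h\ge0).
  \]
  Let $\sigma(x)=x+d$ for $x\ge0$ and $\sigma(x)=x-d$ for $x<0$, so
  that $\sigma$ maps $B_h$ bijectively onto $B_{h+1}$. We group the
  unknowns of~\eqref{eq:until} into the vectors
  \[
    X_h=\bigl(X(q,\sigma^h(r))\bigr)_{(q,r)\in Q\times B_0}\in\Bool^n,
    \qquad n=2d|Q|.
  \]
  Since $a(q,x)$ and $b(q,x)$ are known, each right-hand side
  in~\eqref{eq:until} is a constant or a disjunction of unknowns. Since
  $|w|\le d$, the equations for $X_0$ involve only $X_0$ and $X_1$, and
  those for $X_h$ with $h\ge1$ involve only $X_{h-1}$, $X_h$ and
  $X_{h+1}$.

  If $x\notin B_0$, then either $x\ge d$ and $x+w\ge0$, or $x<-d$ and
  $x+w<0$. In both cases $\sigma(x)$ has the same sign as $x$, and
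  $\sigma(x)+w=\sigma(x+w)$. The equation for $(q,\sigma(x))$ is
  therefore the equation for $(q,x)$ with each unknown $X(p,u)$
  replaced by $X(p,\sigma(u))$. In other words, all blocks with $h\ge1$
  obey the same equations up to a shift of index.

  Hence \eqref{eq:until} is a system of the form~\eqref{eq:rec}, whose
  disjunctive maps $F_0$ and $F$ are read off from the $2n$ equations
  with $x\in B_0\cup B_1$. A division by $d$ gives the index $h\le|k|$
  with $-k\in B_h$. By Proposition~\ref{prop:rec}, the vector $X_h$,
  which contains all the values $X(q,-k)$, can be computed for the
  least and for the greatest solution in time
  $O(n^5+n^3\log(|k|+2))$.
\end{proof}

\begin{exa}
  Take a single state with two loops, of weights $1$ and $-1$, and the
  formulas $\Ex\top\U_{=k}\top$ and $\lnot\,\All\top\U_{=k}\top$. With
  $d=1$ and the state omitted, $X_h=(X(h),X(-h-1))$. For both formulas
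  the recurrence is $X_h=X_{h-1}\lor X_{h+1}$, and the first equation
  of~\eqref{eq:char} reads $g(z)=z\lor g(g(z))$. For the first formula,
  the iteration from $\mathbf0$ gives $g(z)=z$ and $y=(1,1)$: every
  weight can be reached. For the second, the iteration from $\mathbf1$
  gives $g(z)=(1,1)$ and $y=(0,1)$: every weight other than $0$ can be
  avoided forever.
\end{exa}

\begin{thm}\label{thm:main}
  Model checking \CCTLpma\ over Kripke structures, with constants
  written in binary, is \PT-complete.
\end{thm}

\begin{proof}
  Hardness was noted in Remark~\ref{rem:hard}. For membership, we again
  treat each sub-formula once, innermost first, and record the result
  as a new atomic proposition. Consider $\Ex\varphi\U_{[C]}\psi$ or
  $\All\varphi\U_{[C]}\psi$, where $C$ is
  $\sum_{i=1}^m\alpha_i\cdot\sharp\varphi_i\sim k$. Give every
  transition leaving a state $q$ the weight
  \[
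    w(q)=\sum_{i\,:\,q\models\varphi_i}\alpha_i\ \in[-m,m].
  \]
  The resulting DKS has the same states and runs as $\calS$, and
  $w(q_0)+\dots+w(q_{j-1})$ equals the left-hand side
  of~\eqref{eq:count}. A run thus satisfies $\varphi\U_{[C]}\psi$ in
  $\calS$ exactly when it satisfies $\varphi\U_{\sim k}\psi$ in the
  DKS. Proposition~\ref{prop:tctl} applies with $d=m$, which is at most
  the size of the formula.
\end{proof}

Since Remark~\ref{rem:hard} uses no negative coefficient, we also
recover the following.

\begin{cor}
  Model checking \CCTLa\ over Kripke structures is \PT-complete.
\end{cor}

\section{Conclusion}

The tractability of \CCTLpma\ rests on two facts. Away from the
threshold, the equations of Until are invariant under translation, so
their extremal solutions are generated by a single map $g$. Each
modality also starts its count afresh, so the equations involve only
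one path quantifier, and $g$ can be taken to be disjunctive. This is
why $g$ has a small description and is found in few steps.

The proof also shows where the restrictions on constraints are used.
With coefficients written in binary, the argument remains valid for
$d=1+\sum_i|\alpha_i|$, but the blocks become exponentially large. This
gives the $\mathsf{EXPTIME}$ bound listed in~\cite{LMP13}, where that
problem is also shown to be $\Delta_2^{\PT}$-hard. Boolean combinations
of signed constraints would require several integer coordinates, and
model checking is then undecidable~\cite{LMP13}.

\end{document}
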